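\documentclass[10pt]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\wdim}{wd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[]{On automorphism groups of virtually free groups: Classifying spaces of least dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20E36 (20E08, 20J05, 55R35)}
\keywords{automorphism groups, free products, virtually free groups, proper actions, classifying spaces for families}

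\begin{abstract}
Let $G$ be a finitely generated virtually free group which is not virtually cyclic, and let $\Gamma$ be $\Aut(G)$ or $\Out(G)$. We compute the virtual cohomological dimension $d$ of $\Gamma$ and construct a cocompact $\underline{E}\Gamma$ of dimension $d$. We show that for $r<d$ the least dimension of a classifying space for the virtually abelian subgroups of rank at most $r$ is $d+r$. For free products of finite groups we find the least dimension for every $r$, and realize it for $\Aut(G)$ by enlarging the space of pointed trees of Chen, Glover and Jensen.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Recall (see \cite{lw}) that a family of subgroups of a discrete group $\Gamma$ has a classifying space, unique up to equivariant homotopy. It is a $\Gamma$-CW-complex in which the members of the family have contractible fixed sets and no other subgroup has a fixed point. Write $E_r\Gamma$ for the classifying space of the subgroups that are virtually $\Z^s$ with $s\le r$, and $\gd_r\Gamma$ for its least possible dimension. Thus $E_0\Gamma=\underline{E}\Gamma$, while $E_1\Gamma$ is the space in the Farrell-Jones conjecture.

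For a free product $G$ of finite groups, Chen, Glover and Jensen \cite{cgj} proved that a space $L(G)$ of pointed trees is a cocompact $E_0$ for the group of automorphisms which do not permute the factors. Our aim is to allow all virtually free groups, all automorphisms and larger $r$, and to reach the least dimension. We prove:

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated virtually free group which is not virtually cyclic. Let $\Gamma$ be $\Aut(G)$ or $\Out(G)$, and let $d=\vcd\Gamma$. There are $\Gamma$-complexes $X_0\subset X_1\subset\dots\subset X_d$ such that $X_0$ is cocompact and $X_r$ is an $E_r\Gamma$ of dimension $d+r$. The space $X_d$ classifies the family of all amenable subgroups. Moreover,
$$\gd_r\Gamma=d+r\qquad\text{for }0\le r<d.$$
\end{thm}

The number $d$ can be read off from $G$. Write $G$ as the fundamental group of a finite graph of finite groups which is \emph{reduced}: an edge group equals an adjacent vertex group only if the edge is a loop. Let $T$ be the Bass-Serre tree and $K$ an edge stabilizer. In the fixed tree $T^K$ collapse all edges whose stabilizer is larger than $K$, and form the quotient graph of groups for $N_G(K)/K$. Let $k$ be its first Betti number. Let $a$, $b$ and $m$ count its vertices with infinite, nontrivial finite, and trivial group, except that $m=0$ if $K$ is a maximal finite subgroup. Set
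\begin{equation}\label{eq:deltaK}
\delta_K=\begin{cases}
0&\text{if $N_G(K)$ is finite,}\\
2a+b+m+2k-2&\text{if $a\ge1$ or $b\ge2$,}\\
b+m+2k-3&\text{otherwise.}
\end{cases}
\end{equation}

\begin{thm}\label{thm:vcd}
With $K$ running over the conjugacy classes of edge stabilizers of $T$,
$$\vcd\Out(G)=\sum_K\delta_K,\qquad \vcd\Aut(G)=1+\sum_K\delta_K.$$
Each of these groups has a free abelian subgroup whose rank is its virtual cohomological dimension.
\end{thm}

For the groups of \cite{cgj} we also obtain the range $r\ge d$.

\begin{thm}\label{thm:freeproduct}
Let $G\not\cong\Z/2*\Z/2$ be a free product of $n\ge2$ nontrivial finite groups. For $\Gamma=\Aut(G)$ one can take $X_0=L(G)$. For all $r\ge0$,
$$\gd_r\Aut(G)=n-1+\min(r,n-1),\qquad \gd_r\Out(G)=n-2+\min(r,n-2).$$
\end{thm}

For general $G$ and $r\ge d$ we prove only that $\gd_r\Gamma\le2d$. In that range the value is not determined by $d$, and it can be $0$ (see the end of section \ref{classifying}). Nor does Theorem \ref{thm:main} extend to hyperbolic groups, since Degrijse and Souto \cite{ds} give hyperbolic $G$ with $\gd_0\Out(G)>\vcd\Out(G)$.

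Several earlier papers are closely related. Krsti\'c and Vogtmann \cite{kv} build cocompact contractible complexes for outer automorphism groups of virtually free groups. These bound $d$ from above, and they find $d$ for free products of finite and cyclic groups (see also \cite{cv,mm}). Pettet \cite{pe} decides when $\Out(G)$ is finite. That $L(G)$ is an $E_0\Aut(G)$ was conjectured in \cite{cgj}. It follows fairly quickly from known fixed point theorems \cite{kv,gldef,hk} (compare \cite[Lemma 5.2]{ds}), and we include the deduction without claiming it as new. For $r>0$ the closest work is that of Guerch, Hughes and S\'anchez Salda\~na \cite{ghs}. They show that the level three congruence subgroup of $\Out(F_N)$ has $\gd_1=2N-2$, and that $\gd_1\Out(F_N)$ is finite. We follow them and \cite{gu} in studying centralizers through arational trees. The use of extension groups and trees of cylinders to study invariant free splittings comes from Guirardel and Horbez \cite{ghme}. Building classifying spaces from normalizers goes back to L\"uck and Weiermann \cite{lw}, and was done in higher rank in \cite{cmnp,pr}. Recently Andrew, Guerch, Horbez and Wade \cite{aghw} showed that centralizers of elements of $\Out(F_N)$ are of type VF; we do not use this.

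In section 2 we recall splittings and their stabilizers, and in section 3 we prove some general dimension estimates. In section 4 we construct abelian subgroups. Section 5 treats fixed points in posets of splittings, and in section 6 we shrink these posets to the right dimension. Section 7 handles abelian subgroups which preserve no splitting. We prove Theorems \ref{thm:main} and \ref{thm:vcd} in section 8, and Theorem \ref{thm:freeproduct} in section 9.

\section{Preliminaries}\label{prelim}

Throughout, $G$ is a finitely generated virtually free group. It acts cocompactly on a tree with finite stabilizers \cite{dd}. It has finitely many conjugacy classes of finite subgroups, and their centralizers are finitely generated. If $G$ is virtually cyclic then $\Out(G)$ is finite. Otherwise we call $G$ \emph{large}, and we fix a characteristic free subgroup $F$ of finite index. Virtually abelian groups are understood to be finitely generated. An object is \emph{$H$-periodic} if its $H$-orbit is finite. An outer automorphism \emph{acts trivially} on a subgroup if it has a representative fixing that subgroup pointwise.

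\begin{lem}\label{lem:basic}
Let $G$ be large and let $\Gamma$ be $\Aut(G)$ or $\Out(G)$. Every subgroup of $\Gamma$ is virtually abelian or contains a nonabelian free group. There is a normal subgroup $\Gamma^0$ of finite index in which $x^i=y^i$ with $i\ne0$ implies $x=y$.
\end{lem}

\begin{proof}
For $\Out(F_N)$ the first statement is due to Bestvina, Feighn and Handel \cite{bfh,bfhsol}. The second is \cite[Theorem 1.1]{gu}, with $\Gamma^0$ the kernel of the action on $H_1(F_N;\Z/3)$. In general, let $U\le\Aut(G)$ be the kernel of the actions on $G/F$ and $H_1(F;\Z/3)$. Since $F$ has trivial center, $U$ embeds in $\Aut(F)$, and so in the level three subgroup of $\Out(F*\Z)$. Likewise $U/F$ embeds in the level three subgroup of $\Out(F)$. Being torsion free, $U/F$ also embeds in $\Out(G)$, as a normal subgroup of finite index.
\end{proof}

A \emph{splitting} of $G$ is a minimal action without inversions on a tree $S$, not a point, with finite edge stabilizers. We identify equivariantly homeomorphic splittings, and erase any vertex of valence two whose stabilizer fixes both edges. An infinite subgroup fixes at most one vertex. Each vertex group $G_v$ meets a free subgroup of finite index in a proper free factor. So we may argue \emph{by induction on $G$}, meaning on the least rank of a free subgroup of finite index.

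Let $\E(S)$ be the set of \emph{elliptic} subgroups, those which fix a point of $S$. A subgroup is elliptic if and only if its intersection with $F$ is. Hence $\E(S)$ is determined by a free factor system of $F$, and chains of such sets have bounded length.

Let $G$ be large. Every segment of a splitting then lies in the axis of some element. The group $\Out(G)$ acts on the set of splittings. For $H\le\Out(G)$ write $\tilde H$ for its preimage in $\Aut(G)$. If $H$ permutes a set of splittings, then $\tilde H$ acts on their disjoint union, with $\ad(g)$ acting as $g$. We subdivide when this creates inversions.

Let $v$ be a vertex of the graph of groups $S/G$. Each half-edge $h$ at $v$ gives a finite subgroup $G_h\le G_v$. Consider the tuples $(\Phi,(c_h))$ with $\Phi\in\Aut(G_v)$, $c_h\in G_v$, and $\Phi=\ad(c_h)$ on $G_h$. They form a group under
$$(\Phi,(c_h))(\Phi',(c'_h))=(\Phi\Phi',(\Phi(c'_h)c_h)).$$
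Let $P_v$ be its quotient by the tuples $(\ad(c),(c))$. There is an exact sequence
\begin{equation}\label{eq:Pv}
1\to\Big(\prod_hZ_{G_v}(G_h)\Big)\big/Z(G_v)\to P_v\to\Out(G_v),
\end{equation}
in which the last map has image of finite index.

\begin{thm}[Levitt {\cite[Sections 2--4]{le}}]\label{thm:levitt}
For a splitting $S$ of a large group, extending automorphisms of the vertex groups defines a homomorphism $\prod_vP_v\to\Stab(S)\le\Out(G)$ with finite kernel and with image of finite index.
\end{thm}

Call a half-edge $h$ at $v$ \emph{active} if $N_{G_v}(G_h)$, or equivalently $Z_{G_v}(G_h)$, is infinite. Let $t(S)$ be the number of active half-edges of $S/G$. Let $z(S)$ be the number of vertices whose group has infinite center. Such a group is virtually cyclic, and every half-edge at such a vertex is active. Let $R(S)$ be the subgroup of $\Stab(S)$ acting trivially on all large vertex groups. By (\ref{eq:Pv}) and Theorem \ref{thm:levitt},
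\begin{equation}\label{eq:twists}
R(S)\text{ is virtually a product of $t(S)-z(S)$ finitely generated free groups.}
\end{equation}

\section{Dimension lemmas}\label{dimension}

Simplicial complexes are subdivided so that the stabilizer of a simplex fixes it pointwise. We replace $\Gamma$-CW-complexes by equivalent simplicial complexes of the same dimension when convenient. The first lemma is standard (compare \cite{lu}).

\begin{lem}\label{lem:rebuild}
Let $X$ be a simplicial $\Gamma$-complex and $Z$ a $\Gamma$-CW-complex. For each simplex $\sigma$ of $X$ let $Z_\sigma\subseteq Z$ be a subcomplex, with $gZ_\sigma=Z_{g\sigma}$ and with $Z_\sigma\subseteq Z_\tau$ for $\tau\subseteq\sigma$. Suppose $Z_\sigma$ is $\Gamma_\sigma$-homotopy equivalent to a complex $Z'_\sigma$ of dimension at most $u-\dim\sigma$. Then $\bigcup_\sigma\sigma\times Z_\sigma$ is $\Gamma$-homotopy equivalent to a complex of dimension at most $u$, which is cocompact if $X$ and the $Z'_\sigma$ are.

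In particular, if all finite subgroups have contractible fixed sets in $X$, then
$$\gd_0\Gamma\le\sup_\sigma(\dim\sigma+\gd_0\Gamma_\sigma).$$
\end{lem}

\begin{proof}
The part lying over the $p$-skeleton of $X$ is obtained from the part over the $(p-1)$-skeleton by attaching the spaces $\Gamma\times_{\Gamma_\sigma}(\sigma\times Z_\sigma)$ along $\Gamma\times_{\Gamma_\sigma}(\partial\sigma\times Z_\sigma)$. Inductively replace $Z_\sigma$ by $Z'_\sigma$ and make the attaching maps cellular. This preserves the equivariant homotopy type. For the last statement take all $Z_\sigma=E_0\Gamma$.
\end{proof}

Suppose that $Q$ acts on a finite set $J$ with stabilizers $Q_j$, and that a $Q_j$-complex $Y_j$ is given for one $j$ in each orbit. Transporting these complexes around the orbits gives an action of $Q$ on $\prod_{j\in J}Y_j$. The fixed set of $H\le Q$ is the product of the $Y_j^{H\cap Q_j}$ over representatives of the $H$-orbits. Recall also that $\mathbb{R}^s$ is a cocompact $E_0$ for any group which is virtually $\Z^s$.

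\begin{lem}\label{lem:products}
If $Q$ virtually embeds in a product of $t$ free groups, then $\gd_0Q\le t$. If $Q$ is virtually a product of $t$ finitely generated free groups, it has a cocompact $E_0$ of dimension at most $t$.
\end{lem}

\begin{proof}
Take a normal subgroup $Q^0\le F_1\times\dots\times F_t$ of finite index in $Q$, mapping onto each free factor $F_i$. Discarding factors one at a time, we may assume that every $M_i=Q^0\cap F_i$ is nontrivial. Let $J$ be the set of $j$ with $F_j$ nonabelian, and let $R_j$ be the kernel of $Q^0\to F_j$.

A nontrivial normal subgroup of a nonabelian free group has trivial centralizer. So for $j\in J$ the group $R_j$ is the centralizer of $M_j$ in $Q^0$, and the centralizer of any nonabelian normal subgroup of $Q^0$ lies in some $R_j$. Also $M_i\le R_j$ exactly when $i\ne j$. Thus the $R_j$, $j\in J$, are the maximal centralizers of nonabelian normal subgroups, and $Q$ permutes them.

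Each $Q_j/R_j$ is virtually free, so acts on a tree with finite stabilizers \cite[IV.1.6]{dd}. Then $Q$ acts on the product of these $|J|$ trees. The stabilizers are commensurable with the intersection of $Q^0$ with the product of the cyclic factors, which is free abelian of rank at most $t-|J|$. Apply Lemma \ref{lem:rebuild}. Under the second hypothesis $Q^0$ has finite index in $\prod F_i$, and all the actions can be chosen cocompact.
\end{proof}

The quantity to which we apply induction is
$$\wdim\Gamma=\sup\{\gd_0(N/A)+\rk A:\ A\lhd N\le\Gamma,\ A\text{ virtually abelian}\}.$$
It does not increase on passing to subgroups. Dividing a group by a finite normal subgroup does not change $\gd_0$. So we may always replace $A$ by a finite index subgroup which is normal in $N$.

\begin{lem}\label{lem:restrict}
Let $\Gamma$ act on a finite set $J$, and let $R_j\lhd\Gamma_j$ satisfy $gR_jg^{-1}=R_{gj}$. Put $R=\bigcap R_j$, with $R=\Gamma$ if $J$ is empty.
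\begin{enumerate}
\item If $R$ virtually embeds in a product of $t$ free groups, then
$$\wdim\Gamma\le t+\sum_j\wdim(\Gamma_j/R_j).$$
\item Suppose that $R$ is virtually a product of $t$ finitely generated free groups, that $\bigcap\Gamma_j$ has finite index image in $\prod\Gamma_j/R_j$, and that $\Gamma_j/R_j$ has a cocompact $E_0$ of dimension $d_j$. Then $\Gamma$ has a cocompact $E_0$ of dimension at most $t+\sum d_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A\lhd N\le\Gamma$, with $A$ free abelian and acting trivially on $J$. Let $A_j\lhd\bar N_j$ be the images of $A$ and $N\cap\Gamma_j$ in $\Gamma_j/R_j$, and put $u=\sum\rk A_j$. Then $N/A$ acts on a product $\prod_jE_0(\bar N_j/A_j)$ of dimension at most $\sum\wdim(\Gamma_j/R_j)-u$, and its finite subgroups have contractible fixed sets. By Lemma \ref{lem:rebuild}, for (1) it suffices to show that each simplex stabilizer $H/A$ satisfies
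$$\gd_0(H/A)\le u-\rk A+t.$$

The group $H/(H\cap R)$ virtually embeds in $\prod A_j$. So $H/A(H\cap R)$ is virtually abelian, of rank at most $u-\rk A+\rk(A\cap R)$. Through this quotient $H/A$ acts on a Euclidean space of at most that dimension. The stabilizers are finite extensions of $(H\cap R)/(A\cap R)$.

Embed a finite index subgroup of $H\cap R$ in a product of $t$ free groups so that it maps onto each factor. Its intersection with $A$ is abelian and normal, so lies in the product of the cyclic factors. Hence $(H\cap R)/(A\cap R)$ virtually embeds in a product of $t-\rk(A\cap R)$ free groups. Lemmas \ref{lem:rebuild} and \ref{lem:products} now give the required bound.

In (2), $\Gamma$ acts cocompactly on $\prod E_0(\Gamma_j/R_j)$, and $R$ has finite index in each stabilizer. Apply the same two lemmas.
\end{proof}

\section{Abelian subgroups}\label{abelian}

Define $\delta(G)$ by induction on $G$. If $G$ is virtually cyclic, let $\delta(G)=-1$ when its center is infinite and $\delta(G)=0$ otherwise. If $G$ is large, let $\delta(G)$ be the supremum over all splittings $S$ of
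$$\delta(S)=t(S)+\sum_{v\in S/G}\delta(G_v)=t(S)-z(S)+\sum_{G_v\text{ large}}\delta(G_v).$$

Call $A\le\Out(G)$ \emph{tame} if every infinite finitely generated subgroup of $G$ with $A$-periodic conjugacy class contains an element of infinite order with $A$-periodic conjugacy class. This property passes to subgroups of finite index.

\begin{prop}\label{prop:abelian}
If $G$ is large, then $\delta(G)$ is finite, $\Out(G)$ contains a tame copy of $\Z^{\delta(G)}$, and $\Aut(G)$ contains $\Z^{\delta(G)+1}$.
\end{prop}

\begin{proof}
We use induction on $G$. For each splitting $S$ we construct a tame free abelian subgroup of rank $\delta(S)$. These ranks are bounded by $\vcd\Out(F)$, which is finite \cite{cv}, so the supremum is attained.

For large $G_v$ choose a tame free abelian $A_v\le\Out(G_v)$ of rank $\delta(G_v)$. For the other vertices let $A_v=1$. If $h$ is an active half-edge at $v$, the conjugacy class of $Z_{G_v}(G_h)$ is $\Out(G_v)$-periodic. So this centralizer contains an element $w_h$ of infinite order with $A_v$-periodic class. Put $C_h=\langle G_h,w_h\rangle$. If $h$ is not active, put $C_h=G_h$.

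After passing to a finite index subgroup, $A_v$ acts trivially on every $C_h$. For inactive $h$ this holds because there are finitely many conjugacy classes of homomorphisms $G_h\to G_v$. For active $h$, the group $C_h$ lies in the maximal virtually cyclic subgroup of $G_v$ containing $w_h$. That subgroup is self-normalizing, has $A_v$-periodic class, and has finite outer automorphism group.

Let $\hat A_v\le P_v$ consist of the tuples for which $\Phi$ represents an element of $A_v$ and $\Phi=\ad(c_h)$ on all of $C_h$. It maps onto $A_v$ with kernel $(\prod_hZ_{G_v}(C_h))/Z(G_v)$. Here $Z_{G_v}(C_h)$ is virtually $\Z$ if $h$ is active and finite if not. So $\prod\hat A_v$ is virtually polycyclic of Hirsch length $\delta(S)$. By Theorem \ref{thm:levitt} and Lemma \ref{lem:basic}, its image in $\Out(G)$ has a finite index subgroup $A\cong\Z^{\delta(S)}$.

To see that $A$ is tame, let $B\le G$ be infinite and finitely generated, with $A$-periodic class. Suppose first that some $B\cap G_v$ is infinite. There are only finitely many $B$-orbits of such vertices, and the groups $B\cap G_v$ are finitely generated. So the class of $B\cap G_v$ in $G$ is $A$-periodic. Infinite subgroups of $G_v$ which are conjugate in $G$ are conjugate in $G_v$, so tameness of $A_v$ provides the required element. Otherwise $B$ acts on $S$ with finite stabilizers, and has finitely many conjugacy classes of each translation length. Since $A$ preserves translation lengths in $S$, every element of $B$ then has $A$-periodic class.

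Finally, tameness with $B=G$ gives an element $w$ of infinite order with $A$-periodic class. The stabilizer of $w$ in $\tilde A$ is virtually polycyclic of Hirsch length $\rk A+1$. It is virtually abelian by Lemma \ref{lem:basic}.
\end{proof}

\section{Fixed point subspaces}\label{fixed}

In this section $G$ is large and $H\le\Out(G)$ is finitely generated, but possibly infinite. A \emph{$q$-splitting} is a splitting whose edge stabilizers all have order $q$. For a $q$-splitting $S$, let $\D(S)$ be the set of $q$-splittings $S'$ with $\E(S')=\E(S)$. It is a poset, in which $S'\le S''$ if $S'$ is obtained from $S''$ by collapsing edges.

For a minimal $G$-tree $T$, let $T_{\le q}$ be obtained by collapsing all edges whose stabilizers have more than $q$ elements. If $T$ and $T'$ are minimal and $\E(T)\subseteq\E(T')$, there is an equivariant surjection $T\to T'$ sending edges to segments or vertices. Hence every edge stabilizer of $T'$ contains one of $T$. If $T'$ is a $q$-splitting, the map factors through $T_{\le q}$. We record three consequences.
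\begin{itemize}
\item[(a)] All members of $\D(S)$ have the same edge stabilizers.
\item[(b)] If $S$ is a $q$-splitting and $T$ is minimal with $\E(T)=\E(S)$, then $T_{\le q}\in\D(S)$.
\item[(c)] If $q$ is the least order of an edge stabilizer of a splitting $T$, then every outer automorphism preserving $\E(T)$ preserves $\D(T_{\le q})$.
\end{itemize}

For free groups, versions of the next two lemmas appear in \cite{ghme}.

\begin{lem}\label{lem:elliptic}
If $H$ fixes splittings $S$ and $S'$, and $e$ is an edge of $S$, then $\tilde H_e$ fixes a point of $S'$.
\end{lem}

\begin{proof}
Refine $S'$ to a splitting $U$ with finite vertex groups. Let $f':U\to S'$ be the collapse and $f:U\to S$ an equivariant map. The set $P$ of edges of $U$ whose image contains $e$ is finite. For $g\in G$ of infinite order, let $C_g$ be its axis or its unique fixed vertex in $S'$. This is the image of its axis in $U$. So if the axis of $g$ in $S$ contains $e$, then $C_g$ meets $f'(P)$.

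Choose $g_1$ and $g_2$ whose axes in $S$ are distinct and contain $e$. They have no common nontrivial power. Since $S'$ has finite edge stabilizers, $C_{g_1}\cap C_{g_2}$ is bounded or empty. For $\Phi\in\tilde H_e$ the axis of $\Phi^{-1}(g_i)$ in $S$ contains $e$, so $\Phi f'(P)$ meets both $C_{g_1}$ and $C_{g_2}$. The points within a given distance of both subtrees form a bounded set. Thus $\tilde H_e$ has a bounded orbit, and so a fixed point.
\end{proof}

\begin{lem}\label{lem:meet}
If $S$ and $S'$ are $H$-periodic splittings, there is an $H$-periodic splitting $S''$ with $\E(S'')=\E(S)\cap\E(S')$, each of whose edge stabilizers fixes an edge of $S$ or $S'$.
\end{lem}

\begin{proof}
We may assume that $H$ fixes $S$ and $S'$. By \cite[Proposition 2.2]{gljsj}, if the edge stabilizers of one tree are elliptic in another, then the first has a refinement whose elliptic subgroups are those elliptic in both, and whose edge stabilizers each fix an edge in one of the two. By Lemma \ref{lem:elliptic} this applies to the $\tilde H$-trees $S$ and $S'$. Take the $G$-minimal subtree of the refinement.
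\end{proof}

\begin{lem}\label{lem:realize}
If $H$ preserves $\D=\D(S)$ and has a finite orbit in $\D$, then it fixes an element of $\D$.
\end{lem}

\begin{proof}
Let $S_1,\dots,S_l$ be the orbit, with each tree barycentrically subdivided. Let $H'\le H$ be the subgroup fixing every $S_i$, and let $x_1\in S_1$ be the midpoint of an original edge. By Lemma \ref{lem:elliptic}, $\tilde H'_{x_1}$ fixes a vertex $x_i$ in each $S_i$. Form a connected $\tilde H$-graph $X$ from $\coprod S_i$ by adding the orbits of edges $\{x_1,x_i\}$, $i\ge2$. Edge stabilizers in $G$ are finite. There are finitely many $G$-orbits of edges, because $\tilde H'_{x_1}\Inn(G)$ has finite index in $\tilde H$.

All $S_i$ have the same elliptic subgroups, so the identity of $S_1$ extends to a $G$-map $X\to S_1$. Call a set of vertices of $X$ a \emph{cut} if the set of edges leaving it is finite and nonempty. The preimages of the half-trees of $S_1$ are cuts, each left by at most some fixed number $c$ of edges.

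The structure tree theorem \cite[II.2.20 and II.1.5]{dd} gives an $\tilde H$-tree $T$ and an equivariant map $\nu$ from the vertices of $X$ to those of $T$ with two properties. The preimages of half-trees are cuts, and every cut left by at most $c$ edges is a Boolean combination of finitely many of these preimages. The first property shows that edge stabilizers of $T$ in $G$ are finite. The existence of $\nu$ shows that $\E(S_1)\subseteq\E(T)$.

Suppose that $g\in G$ is hyperbolic in $S_1$ but fixes $y\in T$. Let $x$ be a vertex on its axis in $S_1$. Each edge of $T$ lies in $g^i[y,\nu(x)]$ for only finitely many $i$. So a given finite set of edges of $T$ does not separate $\nu(g^ix)$ from $\nu(g^{-i}x)$ when $i$ is large. But an edge of the axis gives a cut separating $g^ix$ from $g^{-i}x$ for all large $i$. This contradicts the second property.

Hence for each $y\in T$ all elements of $F\cap G_y$ are elliptic in $S_1$. As $F$ acts freely on the edges of $S_1$, the group $F\cap G_y$ is elliptic, and so is $G_y$. Thus $\E(T)=\E(S_1)$. Pass to the $G$-minimal subtree of $T$, which is $\tilde H$-invariant, and apply (b).
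\end{proof}

\begin{thm}\label{thm:fixed}
If $H$ preserves $\D=\D(S)$ and has a finite orbit in $\D$, then $\D^H$ is contractible.
\end{thm}

\begin{proof}
Consider the deformation space of all minimal metric $G$-trees $T$ with $\E(T)=\E(S)$. Guirardel and Levitt \cite[Section 8]{gldef} prove that the fixed set in this space of a finitely generated subgroup of $\Out(G)$ preserving it is empty or contractible. The space deformation retracts equivariantly to its spine, the realization of the poset of underlying simplicial trees. By (b), the poset map $T\mapsto T_{\le q}\le T$ retracts the spine equivariantly to $\D$; this is a homotopy equivalence on each fixed set by \cite[1.3]{q}. So $\D^H$ is empty or contractible. It is not empty by Lemma \ref{lem:realize}.
\end{proof}

\section{Smaller spine}\label{spine}

The poset $\D=\D(S)$ can have much too large a dimension. For example, amalgamate $n$ copies of the symmetric group on three letters along a common subgroup of order two. Then $\D$ has dimension $n-2$, although $\Out(G)$ is finite. We write $\D$ as a product and shrink the factors.

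Let $G$ be large and $S$ a $q$-splitting. Call a vertex \emph{big} if its stabilizer has more than $q$ elements, and \emph{small} otherwise. A big vertex is determined by its stabilizer, and these stabilizers are the maximal elliptic subgroups with more than $q$ elements. So the $G$-set $\M$ of big vertices is the same for all members of $\D$.

Let $K$ be an edge stabilizer, and put $W_K=N_G(K)/K$. Let $\D_K$ be the set of isomorphism classes of cocompact $W_K$-trees $Y$, without inversions and with trivial edge stabilizers, which contain $\M^K$ as a set of vertices and whose other vertices have trivial stabilizer and valence at least three. We call these other vertices small too. Order $\D_K$ by collapse. The fixed tree $S^K$ belongs to $\D_K$.

The trees $S^K$ cover $S$, and two of them meet in at most one vertex, which is big. So $S$ is determined by these trees. Conversely, replace $S^K$ and its translates equivariantly by any $Y\in\D_K$. The result is a cocompact tree without leaves and with the same big vertices, so it is a member of $\D$. Together with (a) this gives
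$$\D=\prod_K\D_K,$$
where $K$ runs over the conjugacy classes of edge stabilizers.

Let $a$, $b$ and $m$ count the $W_K$-orbits in $\M^K$ with infinite, nontrivial finite, and trivial stabilizer. Let $k$ be the first Betti number of $Y/W_K$. It does not depend on $Y$, being the rank of the free group obtained from $W_K$ by killing the stabilizers of the points of $\M^K$. Define $\delta_K$ from these numbers by (\ref{eq:deltaK}).

Let $s(Y)$ be the number of small vertices of $Y/W_K$, and $t(Y)$ the sum of the valences of its vertices with infinite group. Then $t(S)=\sum_Kt(S^K)$. The sum of (valence $-\,2$) over the vertices of $Y/W_K$ is $2k-2$, so
\begin{equation}\label{eq:count}
t(Y)+s(Y)\le2a+b+m+2k-2.
\end{equation}
The inequality is strict if some big vertex with finite group is not a leaf of $Y/W_K$. A proper collapse within $\D_K$ collapses a forest in the quotient, and so lowers $s(Y)$.

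\begin{prop}\label{prop:spine}
There is a subposet $\D^\circ\subseteq\D$, invariant under the stabilizer of $\D$, such that $(\D^\circ)^H$ is contractible whenever $\D^H$ is, and such that every chain $S_0<\dots<S_p$ in $\D^\circ$ satisfies
$$p+t(S_p)\le\sum_K\delta_K.$$
\end{prop}

\begin{proof}
We take $\D^\circ=\prod\D_K^\circ$. For the inequality it suffices that $p+t(Y_p)\le\delta_K$ for each chain $Y_0<\dots<Y_p$ in $\D_K^\circ$.

\noindent{\bf Case 1: }{\em $W_K$ is finite.} Let $\D_K^\circ$ consist of one star. If $W_K\ne1$, join the unique point of $\M^K$ fixed by $W_K$ to all the others. If $W_K=1$, join all points of $\M^K$ to one small vertex, which is erased if it has valence two.

\noindent{\bf Case 2: }{\em $a\ge1$ or $b\ge2$.} Let $\D_K^\circ=\D_K$. Since $p\le s(Y_p)$, the inequality follows from (\ref{eq:count}).

\noindent{\bf Case 3: }{\em $a=0$, $b\le1$ and $k\ge1$.} Given $Y$, consider each point of $\M^K$ which has trivial stabilizer and is not a leaf. Put a small vertex in its place, and join the point to that vertex by a new edge. Call the result $Y^+$. Then $Y\le Y^+$, and $Y\mapsto Y^+$ is an order preserving retraction to the subposet $\D_K^+$ in which all such points are leaves.

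If $b=0$, let $\D_K^\circ=\D_K^+$. All big vertices are then leaves and $k\ge1$, so $s(Y_0)\ge1$. Thus $p\le s(Y_p)-1$, as needed.

If $b=1$, let $v$ be the vertex of $Y/W_K$ with nontrivial group, and let $\D_K^\circ$ consist of the $Y\in\D_K^+$ in which $v$ is not a leaf. For these (\ref{eq:count}) is strict, as needed. If $Y\in\D_K^+$ and $v$ is a leaf, then its neighbor is small because $k\ge1$. Collapsing the edge between them defines an order preserving retraction $\D_K^+\to\D_K^\circ$ which moves elements down.

These constructions involve no choices, so they commute with the stabilizer of $\D$. Write $\D=\D'\times\D''$, where $\D'$ is the product of the factors from Case 1. If $\D^H$ is contractible then so is $(\D'')^H$. By \cite[1.3]{q} the retractions of Case 3 give a homotopy equivalence $(\D'')^H\simeq(\D^\circ)^H$.
\end{proof}

Small vertex groups are finite, so the following number depends only on $\D$:
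$$\delta(\D)=\sum_K\delta_K+\sum_{v\in S/G}\delta(G_v).$$
Proposition \ref{prop:spine} says that chains in $\D^\circ$ satisfy $p+\delta(S_p)\le\delta(\D)$.

\begin{prop}\label{prop:compare}
We have $\delta(\D)\le\delta(G)$.
\end{prop}

\begin{proof}
Since edge groups in $W_K$ are trivial, edges can be slid freely. So every connected graph with Betti number $k$, with the given big vertices, and with small vertices of valence at least three, is the quotient of some member of $\D_K$. For each $K$ with $W_K$ infinite we choose $Y_K\in\D_K$ as follows.

If $a\ge1$, take a star centered at a vertex with infinite group, with $k$ loops at the center. Then $t(Y_K)=\delta_K$.

If $a=0$ and $b\ge2$, take such a graph centered at a vertex with nontrivial group. Let $e_K$ join the center to another vertex with nontrivial group. Collapsing $e_K$ creates a vertex with infinite group and valence $b+m+2k-2=\delta_K$.

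If $a=0$ and $b\le1$, take such a graph with a small center, and let $e_K$ be one of the loops. The center has valence at least three, since $b=m=0$ and $k=1$ would make $S$ a line. Collapsing $e_K$ creates a vertex with infinite group and valence $\delta_K+1$.

Let $S\in\D$ have these coordinates, and obtain $S'$ by collapsing the orbits of all the $e_K$. Let $l$ be the number of $K$ of the third kind. Then $t(S')\ge\sum\delta_K+l$. Each of the $l$ collapsed loops gives a vertex group $K\rtimes\Z$ of $S'$, with $\delta=-1$.

Any other new vertex group $G'$ of $S'$ has a splitting whose vertex groups are big vertex groups $G_v$ of $S$. We have $\delta(G')\ge\sum\delta(G_v)$, the sum being over these vertices. This holds by definition if $G'$ is large. Otherwise $G'$ acts on a line with reflections and the $G_v$ are finite, so both sides vanish. Adding up gives $\delta(S')\ge\delta(\D)$. Finally $\delta(G)\ge\delta(S')$, which is also true if $S'$ is a point.
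\end{proof}

\section{Subgroups without periodic splittings}\label{aperiodic}

In this section $F$ is free of finite rank at least two, so splittings have trivial edge stabilizers. A proper free factor system $\F$ is the set of conjugacy classes of nontrivial vertex groups of a splitting; it may be empty. It is \emph{sporadic} if it comes from a splitting with one orbit of edges. That splitting is then unique. A splitting is \emph{relative to} $\F$ if the members of $\F$ are elliptic in it. A \emph{proper relative factor} is a nontrivial vertex group of such a splitting which does not belong to $\F$. An element fixing each member of $\F$ is \emph{fully irreducible} relative to $\F$ if no proper relative factor has periodic conjugacy class under it.

\begin{thm}[Guirardel-Horbez \cite{gh}]\label{thm:gh}
Let $\F$ be proper and not sporadic, and let $H\le\Out(F)$ fix each member of $\F$.
\begin{enumerate}
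\item If no proper relative factor has $H$-periodic class, then $H$ contains a fully irreducible element.
\item If $H$ centralizes a fully irreducible element, there are a finite index subgroup $H'$ and a homomorphism $\lambda:H'\to\mathbb{R}$ with the following properties. Every element outside $\ker\lambda$ is fully irreducible. Every finitely generated subgroup of $\ker\lambda$ has a periodic splitting relative to $\F$.
\end{enumerate}
\end{thm}

Part (1) is Theorem 1 of \cite{gh}. In (2), the fully irreducible element is loxodromic on the relative free factor graph, so $H$ fixes a point at infinity. A finite index subgroup therefore fixes the homothety class of an arational tree, and $\lambda$ is the logarithm of the scaling factor (see also \cite[Section 2.3]{ghs}). The two properties of $\lambda$ are proved in \cite[Section 6]{gh}, where the second is credited to Guirardel and Levitt.

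\begin{lem}\label{lem:cylinders}
Let $H\le\Out(F)$ be a finitely generated nonabelian free group which fixes a splitting $S$, and which acts trivially on $S/F$ and on all vertex groups. Then the subgroup of $\Out(F)$ centralizing $H$ and preserving $\E(S)$ fixes a splitting.
\end{lem}

\begin{proof}
For each edge $e$ of $S$, the group $\tilde H_e$ maps isomorphically onto $H$. A \emph{cylinder} is the union of all edges with a given stabilizer in $\tilde H$. No subgroup mapping isomorphically onto $H$ properly contains another. So cylinders are subtrees, and equality is an admissible relation on such subgroups in the sense of \cite{glcyl}. The tree of cylinders $S_c$ joins each vertex lying in at least two cylinders to the cylinders containing it. By \cite[Theorem 1]{glcyl}, it depends only on which subgroups of $\tilde H$ are elliptic in $S$.

Let $\alpha$ centralize $H$ and preserve $\E(S)$. Then $\alpha S$ satisfies the same hypotheses as $S$. If $F_v\ne1$, then $\tilde H_v$ normalizes $F_v$ and so is elliptic in $\alpha S$. If $F_v=1$, then $\tilde H_v$ is an edge stabilizer and is elliptic in $\alpha S$ by Lemma \ref{lem:elliptic}. By symmetry $S$ and $\alpha S$ have the same elliptic subgroups in $\tilde H$. Thus $\alpha$ fixes $S_c$.

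By Theorem \ref{thm:levitt}, $H$ virtually embeds in the product of the left hand groups of (\ref{eq:Pv}). Cyclic vertex groups contribute abelian factors. So there are a vertex $v$ and an edge $e$ at $v$ such that $\tilde H_e$ acts on $F_v$ as a nonabelian group of inner automorphisms. Let $Y$ be the cylinder of $e$. If $g\in F_v$ preserves $Y$, then it normalizes $\tilde H_e$, so $[g,\tilde H_e]\subseteq F\cap\tilde H_e=1$. Then $g$ centralizes a nonabelian subgroup of $F_v$, and $g=1$.

Hence $gY\ne Y$ for $1\ne g\in F_v$, and $(v,Y)$ is an edge of $S_c$ with trivial stabilizer in $F$. An element of $F$ whose axis in $S$ contains $e\cup ge$ is hyperbolic in $S_c$, with axis through this edge. Collapse all edges of $S_c$ with nontrivial stabilizer in $F$, and take the minimal subtree. This is the required splitting.
\end{proof}

\begin{prop}\label{prop:free}
Let $A\lhd N\le\Out(F)$, where $A$ is virtually abelian and has no periodic splitting. There is an $N$-invariant proper free factor system $\F$ such that the subgroup $R\le N$ acting trivially on each member of $\F$ is virtually abelian.
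\end{prop}

\begin{proof}
We may take $A$ free abelian. For $g\in N$ the solvable group $\langle A,g\rangle$ is virtually abelian. So the image of $N$ in $\Aut(A)$ is a torsion group, hence finite.

Choose $\F_1$ maximal among the $N$-periodic proper free factor systems, and let $\F_1,\dots,\F_l$ be its orbit. These are not sporadic, by the hypothesis on $A$. Let $\F$ be their meet, formed by the nontrivial intersections of conjugates of their members. It is $N$-invariant. Let $N'\le N$ be a finite index subgroup which centralizes $A$ and fixes all members of all $\F_i$, and put $A'=A\cap N'$.

A proper relative factor, together with the members of $\F_i$ not conjugate into it, forms a larger proper system. By maximality no such factor is $N'$-periodic. So $N'$ contains a fully irreducible element relative to $\F_i$, and Theorem \ref{thm:gh}(2) applies to $A'$. As $A'$ has no periodic splitting, it must itself contain a fully irreducible element $\alpha_i$ relative to $\F_i$. Since $\alpha_i$ is central in $N'$, Theorem \ref{thm:gh}(2) applies to $N'$ as well. We obtain homomorphisms $\lambda_1,\dots,\lambda_l$ on a common finite index subgroup $N''\le N'$.

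Suppose that $R$ is not virtually abelian. By Lemma \ref{lem:basic} the commutator subgroup of $R\cap N''$ contains a free group $H$ of rank two. Every $\lambda_i$ vanishes on $H$, so $H$ has periodic splittings relative to $\F_i$. By Lemma \ref{lem:meet} and the chain condition, there is a least free factor system among those of these splittings. It is invariant under $\alpha_i$, which commutes with $H$. So it equals $\F_i$.

By Lemma \ref{lem:meet} again, there is an $H$-periodic splitting $S$ whose system is $\F$. A finite index subgroup of $H$ satisfies the hypotheses of Lemma \ref{lem:cylinders} for $S$. Hence $A'$ fixes a splitting, a contradiction.
\end{proof}

\begin{thm}\label{thm:aperiodic}
Let $G$ be large and $A\lhd N\le\Out(G)$, where $A$ is virtually abelian and has no periodic splitting. Then for some $q$ there is a $q$-splitting $S$ such that $N$ preserves $\D(S)$, and the subgroup $R\le N$ acting trivially on all large vertex groups of $S$ is virtually abelian.
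\end{thm}

\begin{proof}
For $H\le\Out(G)$ let $\hat H$ be the image of $\tilde H$ in $\Out(F)$. It is commensurable with $H$, by the proof of Lemma \ref{lem:basic}. If $\hat H$ fixes a splitting of $F$, then $\tilde H$ acts on that tree, which thereby becomes an $H$-invariant splitting of $G$.

Suppose that $\hat A$ had a periodic splitting. By Lemma \ref{lem:meet} there would be one with least set of elliptic subgroups. That set would be $\hat A$-invariant, so $\hat A$ would fix a splitting by Lemma \ref{lem:realize}. This contradicts the hypothesis. So Proposition \ref{prop:free} applies to $\hat A\lhd\hat N$ and gives a system $\F$.

The image of $G$ in $\Out(F)$ is a finite subgroup of $\hat N$. By Lemma \ref{lem:realize} it fixes a splitting $T$ with system $\F$. Regard $T$ as a splitting of $G$. Then $N$ preserves $\E(T)$. Let $q$ be the least order of an edge stabilizer of $T$, and put $S=T_{\le q}$. By (c), $N$ preserves $\D(S)$.

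Each nonabelian member $B$ of $\F$ lies in a large vertex group of $S$. So an element of $\tilde R$ preserving $B$ acts on it as an element of $N_G(B)$, and this normalizer contains $B$ with finite index. Cyclic members have finite outer automorphism groups. Thus a finite index subgroup of $\hat R$ acts trivially on all members of $\F$, and $R$ is virtually abelian.
\end{proof}

\section{Dimensions of classifying spaces}\label{classifying}

In this section $G$ is large. We apply Lemma \ref{lem:restrict} to groups permuting the conjugacy classes of the large vertex groups $G_j$ of a splitting. Here $R_j$ is the kernel of the restriction map $\Gamma_j\to\Out(G_j)$, which is well defined because $G_j$ is self-normalizing.

\begin{thm}\label{thm:weyl}
We have $\wdim\Out(G)\le\delta(G)$ and $\wdim\Aut(G)\le\delta(G)+1$.
\end{thm}

\begin{proof}
The second inequality follows from the first by Lemma \ref{lem:restrict}(1), with $J$ a point and $R=\Inn(G)$. We prove the first by induction on $G$. By (\ref{eq:twists}), Lemma \ref{lem:restrict}(1) and induction, every splitting $S$ satisfies
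\begin{equation}\label{eq:stab}
\wdim\Stab(S)\le\delta(S).
\end{equation}
Let $A\lhd N\le\Out(G)$ with $A$ virtually abelian.

\noindent{\bf Case 1: }{\em $A$ has a periodic splitting.} Let $q$ be the least order of an edge stabilizer in any $A$-periodic splitting. Collapsing the other edges shows that $A$-periodic $q$-splittings exist. By Lemma \ref{lem:meet}, the choice of $q$ and the chain condition, one of them, $S$, has least $\E(S)$. Since $N$ permutes the $A$-periodic $q$-splittings, it preserves $\D=\D(S)$.

Let $N/A$ act on $(\D^\circ)^A$. If $H/A$ is a finite subgroup, then $H$ is finitely generated and $S$ is $H$-periodic. So $(\D^\circ)^H$ is contractible by Theorem \ref{thm:fixed} and Proposition \ref{prop:spine}. For a simplex $\sigma=(S_0<\dots<S_p)$ of $(\D^\circ)^A$, (\ref{eq:stab}) and Propositions \ref{prop:spine} and \ref{prop:compare} give
$$p+\gd_0(N_\sigma/A)+\rk A\le p+\delta(S_p)\le\delta(\D)\le\delta(G).$$
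By Lemma \ref{lem:rebuild}, $\gd_0(N/A)+\rk A\le\delta(G)$.

\noindent{\bf Case 2: }{\em $A$ has no periodic splitting.} Take $S$ and $R$ from Theorem \ref{thm:aperiodic}, and put $\D=\D(S)$. A free abelian subgroup of finite index in $R$ acts on the contractible complex $\D^\circ$. The stabilizer of $S_0<\dots<S_p$ lies in $R(S_p)$, so by (\ref{eq:twists}) its rank is at most $t(S_p)-z(S)$. Lemma \ref{lem:rebuild} and Proposition \ref{prop:spine} give
$$\rk R\le\sum_K\delta_K-z(S).$$
Now $R$ is virtually a product of $\rk R$ cyclic groups. By Lemma \ref{lem:restrict}(1) and induction,
$$\gd_0(N/A)+\rk A\le\wdim N\le\rk R+\sum_{G_v\text{ large}}\delta(G_v)\le\delta(\D)\le\delta(G).\qedhere$$
\end{proof}

\begin{prop}\label{prop:cocompact}
The groups $\Out(G)$ and $\Aut(G)$ have cocompact spaces $E_0$ of dimensions $\delta(G)$ and $\delta(G)+1$, and these are their virtual cohomological dimensions. Moreover $\delta(G)$ is the sum in Theorem \ref{thm:vcd}.
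\end{prop}

\begin{proof}
Let $T$ be the reduced tree of the introduction, $q$ the least order of an edge stabilizer, and $S=T_{\le q}$. By (c), $\Out(G)$ preserves $\D=\D(S)$. Its finite subgroups have contractible fixed sets in $\D^\circ$.

The members of $\D$ have the same big vertex groups, each with finitely many conjugacy classes of finite subgroups. By (\ref{eq:count}) their quotient graphs have bounded size. So only finitely many isomorphism types of graphs of groups occur, and $\Out(G)$ acts cocompactly on $\D^\circ$. The stabilizer of $S_0<\dots<S_p$ has finite index in $\Stab(S_p)$. By Theorem \ref{thm:levitt}, (\ref{eq:twists}), Lemma \ref{lem:restrict}(2) and induction on $G$, it has a cocompact $E_0$ of dimension at most $\delta(S_p)$.

Lemma \ref{lem:rebuild} now gives a cocompact $E_0\Out(G)$ of dimension at most $\delta(\D)$. With Propositions \ref{prop:abelian} and \ref{prop:compare} we get
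$$\delta(G)\le\vcd\Out(G)\le\delta(\D)\le\delta(G).$$
The statement for $\Aut(G)$ follows from Lemma \ref{lem:restrict}(2) and Proposition \ref{prop:abelian}.

It remains to unwind the equality $\delta(G)=\delta(\D)$. If $K$ is an edge stabilizer of order $q$, the collapsed tree of the introduction is $S^K$. Because $T$ is reduced, if one vertex of $T^K$ has stabilizer $K$ then so do its neighbors in $T^K$. Hence all vertices of $S^K$ are small when $K$ is a maximal finite subgroup, and all are big otherwise. So the two definitions of $\delta_K$ agree.

If $|K|>q$, then $K$ fixes a unique vertex $v$ of $S$. Thus $N_G(K)\le G_v$, and $T^K$ lies in the preimage of $v$, which is a reduced tree for $G_v$. By induction the terms belonging to $v$ add up to $\delta(G_v)$. This also holds for virtually cyclic $G_v$. Indeed its reduced graph is a point, a loop with $\delta_K=-1$, or a segment with $b=2$ and $\delta_K=0$.
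\end{proof}

Propositions \ref{prop:abelian} and \ref{prop:cocompact} prove Theorem \ref{thm:vcd}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We know that $\wdim\Gamma\le d$ and that $\Gamma$ contains $\Z^d$. Le\'on \'Alvarez \cite{la} shows that $\gd_r\Z^d=d+r$ for $0\le r<d$. An $E_r\Gamma$ is also an $E_r$ for every subgroup, so $\gd_r\Gamma\ge d+r$ in that range. We now show that $\gd_r\Gamma\le d+r$ for all $r$.

Take $\Gamma^0$ from Lemma \ref{lem:basic}. By uniqueness of roots, two elements of $\Gamma^0$ commute if some nontrivial powers of them do. So for a virtually abelian $H\le\Gamma$, the elements of $\Gamma^0$ having a positive power in $H$ form an abelian group $A_H$. It is finitely generated, hence commensurable with $H$, and it is normalized by $H$. Let $\mathcal{P}$ be the poset of the groups $A_H$ of rank at most $r$. A proper inclusion in $\mathcal{P}$ raises the rank, so $\dim\mathcal{P}\le r$.

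Let $Z$ be the full simplex on $\coprod\Gamma/H$, where $H$ runs over the virtually abelian subgroups of rank at most $r$. For a chain $\sigma=(A_0<\dots<A_p)$ in $\mathcal{P}$, let $Z_\sigma$ be the face spanned by the vertices whose stabilizers are virtually contained in $A_0$. Put $Y=\bigcup\sigma\times Z_\sigma$. A subgroup $H\le\Gamma_\sigma$ fixes a point of $Z_\sigma$ exactly when it is virtually contained in $A_0$. Its fixed set is then convex and contains the vertex $1\cdot H$. In particular $Z_\sigma$ is $\Gamma_\sigma$-homotopy equivalent to $E_0(\Gamma_\sigma/A_0)$, which can be taken of dimension at most $d$.

All stabilizers in $Y$ are virtually abelian of rank at most $r$. For such a group $H$, move the second coordinate linearly to $1\cdot H$. This deforms $Y^H$ to the realization of $\{A\in\mathcal{P}^H:A\ge A_H\}$, which is a cone. So $Y$ is an $E_r\Gamma$, and Lemma \ref{lem:rebuild} gives $\gd_r\Gamma\le d+r$.

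Let $X_0$ be any cocompact $E_0\Gamma$ of dimension $d$. Inductively let $X_r$ be the mapping cylinder of a cellular $\Gamma$-map from $X_{r-1}$ to an $E_r\Gamma$ of least dimension. It is an $E_r\Gamma$ of dimension $d+r$. Finally, amenable subgroups of $\Gamma$ are virtually abelian by Lemma \ref{lem:basic}, and have rank at most $d$.
\end{proof}

\noindent{\bf Note: } The formula can fail at $r=d$. Amalgamate $\Z/2\times\Z$ with $d+1$ copies of the symmetric group on three letters along $K=\Z/2$. The vertex groups of the resulting splitting are the normalizers of the subgroups of order two and the maximal finite subgroups, with adjacency given by containing a common involution. So $\Out(G)$ fixes this splitting. By (\ref{eq:twists}) it is virtually $\Z^d$, and $\gd_d\Out(G)=0$.

\section{Free products of finite groups}\label{freeproducts}

Now let $G=G_1*\dots*G_n$ be as in Theorem \ref{thm:freeproduct}. In Theorem \ref{thm:vcd} the only edge group is trivial and $b=n$. So $d=n-2$ for $\Out(G)$ and $d=n-1$ for $\Aut(G)$.

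We restate the definitions of \cite{mm,cgj} in terms of Bass-Serre trees. A basis of $G$ together with a labelled bipartite tree is a tree of groups, and a carried Whitehead automorphism amounts to a change of fundamental domain. So an element of the McCullough-Miller poset $K_0(G)$ is a bipartite $G$-tree $T$, whose labelled vertices form the set $\M$ of conjugates of the $G_i$. Identify a labelled vertex $M$ with $\{M\}$, and an unlabelled vertex with the set of its neighbors, which we call a \emph{block}. Folding merges blocks, so $T\le T'$ exactly when each block of $T'$ lies in a block of $T$.

An element of $L(G)$ is a pair $(T,x)$ with $x$ a vertex of $T$. Here $x$ records the set of labelled vertices at distance two from the base point. We have $(T,x)\le(T',x')$ exactly when $T\le T'$ and $x\supseteq x'$. The complex $L(G)$ is cocompact and has dimension $n-1$ \cite{cgj}.

\begin{prop}\label{prop:L}
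The space $L(G)$ is an $E_0\Aut(G)$.
\end{prop}

\begin{proof}
The stabilizer of $T$ in $\Out(G)$ is finite by Theorem \ref{thm:levitt}, and $G_x$ is finite. So stabilizers in $L(G)$ are finite. Let $H\le\Aut(G)$ be finite, and let $\D$ be the poset of $1$-splittings with finite vertex groups. By Theorem \ref{thm:fixed}, $\D^H$ is contractible. We apply Quillen's fiber lemma \cite[1.6]{q} twice.

For $S\in\D$, collapse the edges joining two small vertices and subdivide those joining two big vertices. This defines an order reversing map $c:\D\to K_0(G)$. If $c(S)\ge T$, then $S$ is obtained from $T$ by replacing the star of each block $x$ with a finite tree $S_x$ spanning $x$. Make each element of $x$ a leaf of $S_x$, as in Case 3 of Proposition \ref{prop:spine}, and call the result $S^+$. This map preserves order, and $S\le S^+\ge T$ in $\D$. So for $T\in K_0(G)^H$ the poset $\{S\in\D^H:c(S)\ge T\}$ is contractible. Hence $K_0(G)^H$ is contractible.

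Next consider the projection $L(G)^H\to K_0(G)^H$, and fix $T$. Send each $(T',x')$ with $T'\ge T$ to $(T,x)$, where $x$ is the smallest vertex of $T$ containing $x'$. This order preserving map moves elements down, and retracts the preimage of $\{T':T'\ge T\}$ to the preimage of $T$. The latter is the tree $T^H$, which is nonempty because $H$ is finite. So $L(G)^H$ is contractible.
\end{proof}

It remains to find a lower bound for $r\ge d$. For a group $\Pi$ write $E(\Pi)$ for the classifying space of all its virtually abelian subgroups, and put $B(\Pi)=E(\Pi)/\Pi$. The homotopy type of $B(\Pi)$ is well defined, and $E(\Pi\times\Pi')=E(\Pi)\times E(\Pi')$. Homology has rational coefficients, and $F_2$ is the free group of rank two. The following construction is modelled on \cite{jl}.

\begin{lem}\label{lem:cone}
Suppose that $\Pi$ acts on a tree with virtually abelian vertex groups and cyclic edge groups. Attaching a cone to every axis gives a two-dimensional $E(\Pi)$.
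\end{lem}

\begin{proof}
The stabilizer of an axis is an extension of a subgroup of the infinite dihedral group by a cyclic group, so all stabilizers are virtually abelian. A virtually abelian subgroup which is not elliptic preserves exactly one axis, and fixes only its cone point. An elliptic subgroup fixes a subtree, together with cones on some points or lines of that subtree.
\end{proof}

In particular $H_2(B(F_2))$ is the kernel of $\bigoplus_CH_1(C)\to H_1(F_2)$, where $C$ runs over the conjugacy classes of maximal cyclic subgroups. The commutator of a basis gives a class $\zeta\ne0$ in this kernel. By Nielsen's theorem $\zeta$ is fixed by $SL_2(\Z)\le\Out(F_2)$. It follows that
\begin{equation}\label{eq:zeta}
0\ne\zeta^{\otimes j}\in H_{2j}(B(F_2^j)).
\end{equation}

Let $\Pi_0\le SL_2(\Z)$ be the principal congruence subgroup of level three. It is the fundamental group of a sphere with four punctures. Its peripheral generators $c_1,\dots,c_4$ are unipotent and satisfy $c_1c_2c_3c_4=1$. For $j\ge1$ let $\Pi_j$ be the group of $j$-tuples of automorphisms of $F_2$ having a common outer class which lies in $\Pi_0$. It maps onto $\Pi_0$ with kernel $F_2^j$. Groups of this kind are used in \cite{bkk} to bound action dimension.

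\begin{lem}\label{lem:cycle}
For all $j\ge0$ we have $H_{2j+2}(B(\Pi_j))\ne0$.
\end{lem}

\begin{proof}
Write $\Pi=\Pi_j$. For a maximal cyclic $C\le\Pi_0$, let $\Pi_C$ be its preimage in $\Pi$. We first claim that $H_{2j+1}(B(\Pi_C))=0$ when $C=\langle c_i\rangle$. This is clear for $j=0$. For $j\ge1$ the group $\Pi_C$ embeds in $P^j$, where
$$P=\langle x,y,s\mid sxs^{-1}=x,\ sys^{-1}=yx\rangle.$$
The second relation reads $y^{-1}sy=xs$, so $P$ is an HNN extension of $\Z^2$ over a cyclic group. By Lemma \ref{lem:cone} there is an $E(\Pi_C)$ of dimension $2j$, which proves the claim.

Build $E(\Pi_0)$ from a Cayley tree $T_0$ by Lemma \ref{lem:cone}, and use $E(\Pi)\times E(\Pi_0)$ as the classifying space for $\Pi$. Then $B(\Pi)$ is obtained from $Y=(E(\Pi)\times T_0)/\Pi$ by attaching one space homotopy equivalent to $B(\Pi_C)$ for each conjugacy class of $C$. It is attached along $M_C=(E(\Pi)\times\ell_C)/\Pi_C$, where $\ell_C$ is the axis of $C$.

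The spaces $Y$ and $M_C$ are bundles over a rose and over a circle, with fiber $B(F_2^j)$. The fiber has no homology above degree $2j$. So with $V=H_{2j}(B(F_2^j))$ we have $H_{2j+1}(Y)=H_1(\Pi_0;V)$ and $H_{2j+1}(M_C)=H_1(C;V)$. The Mayer-Vietoris sequence becomes
$$H_{2j+2}(B(\Pi))\to\bigoplus_CH_1(C;V)\to H_1(\Pi_0;V)\oplus\bigoplus_CH_{2j+1}(B(\Pi_C)).$$
The class $\zeta^{\otimes j}$ is $\Pi_0$-invariant, and the groups $\langle c_i\rangle$ are pairwise nonconjugate. So $\sum_i[c_i]\otimes\zeta^{\otimes j}$ is a nonzero element of the middle term. It maps to zero in $H_1(\Pi_0;V)$ because $\sum[c_i]=0$ in $H_1(\Pi_0)$, and in the other summands by the claim. It therefore comes from a nonzero class on the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:freeproduct}]
By Proposition \ref{prop:L} we may take $X_0=L(G)$ in the proof of Theorem \ref{thm:main}. That theorem gives $\gd_r\Gamma$ for $r<d$. For $r\ge d$ it gives $E_r\Gamma=E(\Gamma)$ and $\gd_r\Gamma\le2d$. By (\ref{eq:zeta}) and Lemma \ref{lem:cycle}, equality follows if $\Gamma$ contains $F_2^d$ or $\Pi_{d-1}$.

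Let $G'=G_1*\dots*G_s$ with $2\le s\le n$. This group has trivial center. Let $\Delta_j$ be the group of $j$-tuples of automorphisms of $G'$ with a common outer class, and put $\Delta_0=\Out(G')$. Given $(\Phi_s,\dots,\Phi_n)\in\Delta_{n-s+1}$, write $\Phi_s=\ad(g_i)\Phi_i$ with $g_i\in G'$. Send this tuple to the automorphism of $G$ which is $\Phi_s$ on $G'$ and $\ad(g_i)$ on $G_i$ for $i>s$. This embeds $\Delta_{n-s+1}$ in $\Aut(G)$. The inner automorphisms in the image come from the tuples $(\ad(g),1,\dots,1)$, so $\Delta_{n-s}$ embeds in $\Out(G)$. In either case $\Gamma$ contains $\Delta_{d+2-s}$.

If some factor has order greater than two, call it $G_1$ and take $s=2$. Then $G'$ contains $F_2$, so $\Delta_d$ contains $F_2^d$.

Otherwise $n\ge3$, and we take $s=3$. Then $G'=\Z/2*\Z/2*\Z/2$ is isomorphic to the preimage of $\{\pm I\}$ in $\Aut(F_2)$. Conjugation on this normal subgroup embeds $\Aut(F_2)$ in $\Aut(G')$, and $PGL_2(\Z)$ in $\Out(G')$. Since $-I\notin\Pi_0$, the group $\Delta_{d-1}$ contains $\Pi_{d-1}$.
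\end{proof}

\end{document}
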